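\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rot}{rot}

\title[Periodic and nonwandering points of homotopy idempotents]{Periodic and nonwandering points of homotopy idempotents on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the recent proof of Bass' trace conjecture, we show that every homotopy idempotent on a closed smooth manifold of dimension at least three is homotopic to a map with exactly one periodic point. If the idempotent splits through a finite complex of codimension at least two, then it is homotopic to a smooth map with exactly one nonwandering point. In general this stronger conclusion fails, even for continuous maps: the homotopy class can force positive entropy, and Bass' Nil groups give a second obstruction.
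\end{abstract}

\maketitle

\subsection*{Preface}

All iterates of a homotopy idempotent lie in one homotopy class. It is therefore natural to ask whether that class contains a map with essentially no dynamics. For periodic points the answer turns out to be always yes, above dimension two. For nonwandering points it is often yes and sometimes no.

\section{Introduction}

A selfmap $f$ is a \emph{homotopy idempotent} if $f\circ f$ is freely homotopic to $f$. Building on work of Geoghegan \cite{Geo}, Berrick, Chatterji and Mislin \cite[Theorem~1]{BCM} proved that Bass' trace conjecture \cite{B} is equivalent to a statement about such maps: on a closed, smooth, oriented manifold of dimension at least $3$, each of them can be deformed to have exactly one fixed point. A recent preprint of OpenAI \cite{OAI} proves the conjecture and records this consequence. We replace fixed points by periodic points of all periods.

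\begin{thm}\label{periodic}
Let $M$ be a closed smooth manifold of dimension at least $3$, and let $f\colon M\to M$ be a homotopy idempotent. Then $f$ is homotopic to a map $g$ with exactly one periodic point. That is, $g^n$ has exactly one fixed point for every $n\ge1$.
\end{thm}

Here closed manifolds are connected but need not be orientable, maps are continuous, and smooth means $C^\infty$. The bound on the dimension is sharp already for fixed points, by examples of Kelly reported in \cite[Section~6]{BCM}. For a single value of $n$, the number of fixed points of $g^n$ can be minimized by Jezierski's Wecken theorem for periodic points \cite{J1,J2,J3}. The resulting map depends on $n$. The work in Theorem~\ref{periodic} lies in making infinitely many cancellations converge.

Recall that a point is \emph{wandering} for $g$ if it has a neighbourhood $U$ disjoint from $g^n(U)$ for all $n\geq1$. One would like to go further and find a smooth map with only one nonwandering point. All orbits of such a map converge to that point, its topological entropy is zero, and it has only one invariant probability measure. We obtain such a map for a large class of idempotents. Say that $f$ \emph{splits through} $Y$ if there are maps $u\colon M\to Y$ and $v\colon Y\to M$ with $vu\simeq f$ and $uv\simeq\id_Y$.

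\begin{thm}\label{nonwandering}
Let $f$ be a homotopy idempotent on a closed smooth manifold of dimension $d\ge3$ that splits through a finite complex $Y$. Suppose that either
\begin{itemize}
\item[\rm(a)] $\dim Y\le d-2$, or
\item[\rm(b)] $d\ge4$ and $f$ induces an isomorphism of fundamental groups.
\end{itemize}
Then $f$ is homotopic to a smooth map with exactly one nonwandering point.
\end{thm}

However, ``periodic'' cannot be replaced by ``nonwandering'' in Theorem~\ref{periodic}.

\begin{thm}\label{examples}
\begin{itemize}
\item[\rm(a)] Let $d\ge3$ and $m\ge2$. The connected sum of four copies of $S^1\times S^{d-1}$ has a homotopy idempotent $f$, splitting through $S^1\vee S^1\vee S^{d-1}$, such that every map homotopic to $f$ has topological entropy at least $\log m$.
\item[\rm(b)] Let $d\ge4$. There is a closed, smooth, oriented $d$--manifold with fundamental group $C_4\times\Z$, and a homotopy idempotent $f$ on it, such that every map homotopic to $f$ has at least two invariant probability measures. This $f$ induces the identity on the fundamental group and factors through a finite $2$--complex.
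\end{itemize}
\end{thm}

Part (a) shows that finiteness of $Y$ alone does not suffice in Theorem~\ref{nonwandering}, and part (b) shows that finiteness cannot be omitted. We do not know whether the map in Theorem~\ref{periodic} can always be chosen smooth.

Section~\ref{review} contains the only use of \cite{OAI}; Theorems~\ref{nonwandering} and~\ref{examples} do not depend on it. In Section~\ref{invariants} we show that the periodic orbits of an idempotent cancel algebraically at a scale independent of the period. In Section~\ref{selfmaps} we cancel them geometrically and show how to shrink the scale. Alternating these two operations proves Theorem~\ref{periodic} in Section~\ref{proof1}. Theorem~\ref{nonwandering} is proved in Sections~\ref{lyapunov} and~\ref{proof2} by constructing a Lyapunov function. The examples are given in Section~\ref{proof3}.

\section{Review of Bass' conjecture and homotopy idempotents}\label{review}

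For a group $H$, the Hattori--Stallings trace $\mathrm{HS}\colon K_0(\Z H)\to\bigoplus_{[s]}\Z\cdot[s]$ takes the trace of an idempotent matrix and sums its coefficients over each conjugacy class $[s]$. Bass' conjecture is the following statement. It is deduced in \cite{OAI} from the main theorem of that paper and a lemma of Linnell \cite{Lin}.

\begin{Theorem}[OpenAI]\label{bass}
For every group $H$, the image of $\mathrm{HS}$ lies in $\Z\cdot[e]$.
\end{Theorem}

From now on $M$ is a closed smooth manifold of dimension $d\ge3$, with a basepoint $p$, and $f$ is a homotopy idempotent on $M$. By Hastings and Heller \cite{HH}, $f$ splits through a connected CW--complex $Y$. Since $Y$ is finitely dominated, the chain complex of its universal cover has a projective Euler characteristic $w(Y)\in K_0(\Z\pi_1Y)$.

\begin{Lemma}\label{pointed}
Given a splitting $(u,v)$ and a vertex $y_0\in Y$, one can deform $u$ and $v$ so that $u(p)=y_0$, $v(y_0)=p$, and $uv\simeq\id_Y$ relative to $y_0$.
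\end{Lemma}

\begin{proof}
Arrange that $u(p)=y_0$. Since $u$ is surjective on fundamental groups, the track of $y_0$ under a homotopy $uv\simeq\id_Y$ is homotopic, relative to its ends, to $u\omega$ for some path $\omega$ from $v(y_0)$ to $p$. Drag $v(y_0)$ along $\omega$. The new homotopy $uv\simeq\id_Y$ has nullhomotopic track at $y_0$, and so can be made stationary there.
\end{proof}

We assume this done, and replace $f$ by $vu$. The next lemma is essentially due to Geoghegan \cite{Geo}. For Nielsen classes, the fixed point index and the Reidemeister trace, see Jiang \cite{Jiang}.

\begin{Lemma}\label{nielsen}
Every Nielsen class of $f$ that does not contain $p$ has index zero.
\end{Lemma}

\begin{proof}
Put $G=\pi_1M$ and $H=\pi_1Y$. Each $\alpha\in G$ is $f_\sharp$--conjugate to $f_\sharp\alpha$. Hence $u_\sharp$ and $v_\sharp$ induce inverse bijections between the $f_\sharp$--conjugacy classes of $G$ and the conjugacy classes of $H$, and the class of $p$ corresponds to $[e]$. The Reidemeister trace of $f$ thereby becomes the trace of $\tilde v\tilde u$ on $\Z H\otimes_{\Z G}C_*(\widetilde M)$. This equals the trace of $\tilde u\tilde v\simeq\id$ on $C_*(\widetilde Y)$, which is $\mathrm{HS}(w(Y))$. Now apply Theorem~\ref{bass}.
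\end{proof}

\section{Invariants for periodic orbits}\label{invariants}

Embed $M$ in a Euclidean space, give it the induced Riemannian metric, and let $\rho$ be a smooth retraction of a tubular neighbourhood onto $M$. Until the end of Section~\ref{proof1}, all selfmaps fix $p$, and all scales $\epsilon,\delta,\dots$ are smaller than the convexity radius of $M$.

We use homotopy invariance of the index in the following form. If $F_\tau$ is a homotopy of selfmaps, then any open and closed subset of $\{(x,\tau):F_\tau x=x\}$ has slices of equal index at $\tau=0$ and $\tau=1$.

A \emph{step} for a selfmap $g$ is a pair $(x,\gamma)$, where $x\in M$ and $\gamma\colon[0,1]\to M$ is a path starting at $g(x)$. It \emph{leads from} $x$ \emph{to} $\gamma(1)$, and it is \emph{trivial} if $\gamma$ is constant. Let $\cS$ be a set of steps that is compact in the uniform topology and contains the trivial steps. Let $C_n(\cS)\subset\cS^n$ be the compact space of sequences $(x_i,\gamma_i)_{i\in\Z/n}$ with $\gamma_i(1)=x_{i+1}$. By means of trivial steps we regard $\Fix(g^n)$ as a subset of $C_n(\cS)$.

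\begin{Definition}
The map $g$ is \emph{$\cS$--concentrated} if, for every $n\ge1$ and every open and closed $U\subset C_n(\cS)$ with $p\notin U$, the set $U\cap\Fix(g^n)$ has index zero for $g^n$. It is \emph{$\epsilon$--concentrated} if this holds for the set $\cS_\epsilon$ of steps whose paths are geodesics of length at most $\epsilon$.
\end{Definition}

Thus $C_n(\cS_\epsilon)$ is the space of \emph{$\epsilon$--pseudo-orbits}, that is, of sequences $(x_i)_{i\in\Z/n}$ with $\dist(gx_i,x_{i+1})\le\epsilon$. What matters in the definition is that $\cS$ does not depend on $n$.

\begin{Lemma}\label{stable}
If $g$ is $\epsilon$--concentrated and $\dist(g,g')\le\epsilon'$, then $g'$ is $(\epsilon+\epsilon')$--concentrated.
\end{Lemma}

\begin{proof}
The $\epsilon$--pseudo-orbits of $g$ are $(\epsilon+\epsilon')$--pseudo-orbits of $g'$. So are the periodic orbits of all maps in the geodesic homotopy from $g$ to $g'$. Apply homotopy invariance.
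\end{proof}

\begin{Proposition}\label{start}
The map $f$ is $\cS$--concentrated for some $\cS$.
\end{Proposition}

\begin{proof}
Let $K_s$ be a pointed homotopy with $K_0=uv$ and $K_1=\id_Y$, and let $Y'$ be the compact set $\bigcup_sK_su(M)$. For $y\in Y'$ and $s\in[0,1]$, the pair
\[
\sigma(y,s)=(vy,\ \lambda\mapsto vK_{\lambda s}y)
\]
is a step for $f$ from $vy$ to $vK_sy$. It is trivial if $s=0$ or $y=y_0$.

Next we choose a compact set $\mathcal N$ of pairs $(x,\gamma)$, with $\gamma$ a path from $fx$ to $x$. Begin with the pairs in which $\gamma$ is a geodesic of length at most some small constant. They form a neighbourhood of $\Fix(f)$ in $M$, so $\Fix(f)$ meets only finitely many of their path components. After adding finitely many paths of pairs, each Nielsen class lies in one path component of $\mathcal N$.

Let $\cS$ consist of the trivial steps, the steps $\sigma(y,s)$, and the steps $(fx,f\gamma)$ for $(x,\gamma)\in\mathcal N$. Fix $n$, and define
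\[
c\colon\mathcal N\to C_n(\cS),\qquad c(x,\gamma)=\bigl((fx,f\gamma),\sigma(ux,1),\dots,\sigma(ux,1)\bigr).
\]
Note that $c(p)=p$.

Consider the maps $vK_{s_{n-1}}\cdots K_{s_1}u$. Raising first $s_{n-1}$ from $0$ to $1$, then $s_{n-2}$, and so on, gives a homotopy from $f^n$ to $f$. For a fixed point $x$ of a map in this homotopy, put $y_1=ux$ and $y_{i+1}=K_{s_i}y_i$. Since $(s_1,\dots,s_{n-1})$ has the form $(0,\dots,0,s,1,\dots,1)$, every $y_i$ lies in $Y'$. The trivial step at $x$, followed by $\sigma(y_1,s_1),\dots,\sigma(y_{n-1},s_{n-1})$, is therefore an element of $C_n(\cS)$.

This defines a continuous map from the fixed set of the homotopy to $C_n(\cS)$. At the start it is the inclusion of $\Fix(f^n)$, and at the end it is $c|\Fix(f)$. So for $U$ as in the definition, $U\cap\Fix(f^n)$ has the same index as $c^{-1}(U)\cap\Fix(f)$. The latter is a union of Nielsen classes not containing $p$, and Lemma~\ref{nielsen} applies.
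\end{proof}

\section{Selfmaps of manifolds}\label{selfmaps}

We shall alter maps near graphs in $M$, and must do so without creating short periodic orbits. A \emph{transition system} for $g$ consists of:
\begin{itemize}
\item countable, locally finite, oriented graphs $\Gamma_0$ and $\Gamma_1$;
\item finite-to-one maps $s,t\colon\Gamma_1\to\Gamma_0$ that send vertices to vertices and edges linearly onto edges;
\item a map $a\colon\Gamma_0\to M$ and a homotopy $h\colon\Gamma_1\times[0,1]\to M$ from $gas$ to $at$.
\end{itemize}
A \emph{circuit} of length $n$ is a sequence $(z_i)_{i\in\Z/n}$ of points of $\Gamma_1$ with $tz_i=sz_{i+1}$. The \emph{relation} of the system is
\[
Z=\mathrm{graph}(g)\cup\{(asz,h(z,\lambda)):z\in\Gamma_1,\ \lambda\in[0,1]\}\subset M\times M .
\]
A \emph{cycle} of length $n$ of a subset of $M\times M$ is a sequence $(x_i)_{i\in\Z/n}$ with all $(x_i,x_{i+1})$ in the subset.

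\begin{Lemma}\label{generic}
Suppose that $g$ is smooth, that $a$ and $h$ are smooth over each closed edge, and that there are no circuits of length at most $k$. Then, after a perturbation of $a$ and $h$ that is as small as we please over each edge, every cycle of $Z$ of length at most $k$ is an orbit of $g$. If $h$ is stationary over the vertices, the perturbation can be taken to vanish to infinite order there.
\end{Lemma}

\begin{proof}
We use the perturbations $a'=\rho(a+\xi)$ and
\[
h'(z,\lambda)=\rho\bigl(h(z,\lambda)+(1-\lambda)(ga'sz-gasz)+\lambda(a'tz-atz)+\lambda(1-\lambda)\zeta(z)\bigr).
\]
Here $\xi$ and $\zeta$ are vector-valued functions on $\Gamma_0$ and $\Gamma_1$, smooth on each edge. With suitable bounds on each edge, they range over an open subset of a Fr\'echet space. We drop the primes.

By parametric transversality, if equations on a manifold of configurations outnumber its dimension and can be varied independently through $(\xi,\zeta)$, then for a residual set of $(\xi,\zeta)$ they have no solution. Countably many such conditions can be imposed at once. In particular, since $d\ge3$, we may assume that $a$ is injective.

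Suppose that some cycle of length at most $k$ is not an orbit of $g$. Passing to a subcycle, we may assume that its points $x_i$ are distinct and that the set $I=\{i:x_{i+1}\neq gx_i\}$ is nonempty. For $i\in I$ write $x_i=asz_i$ and $x_{i+1}=h(z_i,\lambda_i)$, where $\lambda_i>0$. Let $i'$ be the next element of $I$ in cyclic order, and let $j_i\ge0$ be the number of indices strictly between $i$ and $i'$. Then
\begin{equation}\label{closing}
g^{j_i}h(z_i,\lambda_i)=a(sz_{i'}).
\end{equation}
Call $i$ \emph{linked} if $\lambda_i=1$ and $j_i=0$. In that case \eqref{closing} says that $tz_i=sz_{i'}$. Since there are no short circuits, the number $r$ of unlinked indices is positive.

Now fix the length, the set $I$, the open cell containing each $z_i$, and the set of $i$ with $\lambda_i=1$. There are countably many such choices. For linked $i$, the point $z_i$ determines $z_{i'}$. Hence the configurations $(z_i,\lambda_i)_{i\in I}$ form a manifold of dimension at most $2r$, on which the unlinked equations \eqref{closing} impose $dr>2r$ conditions.

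These conditions can be varied independently. Since the $x_i$ are distinct, we need only consider configurations in which the points $sz_i$ are distinct from one another and from the points $tz_l$ with $\lambda_l=1$ and $j_l\ge1$. (For such $l$ we have $atz_l=x_{l+1}$ and $l+1\notin I$.) So $\xi$ can move any one right-hand side of \eqref{closing} while fixing $a$ at the other points just listed. At the same time $\zeta$ can keep fixed every $h(z_l,\lambda_l)$ with $\lambda_l<1$. Generically, therefore, there is no such cycle.

If $h$ is stationary over the vertices, then all $z_i$ lie in open edges, and only perturbations of the open edges are needed.
\end{proof}

\begin{Lemma}\label{arcs}
Let $g$ be smooth, let $\dist(g,g_0)<\epsilon$, and let $n\geq1$. Let $\alpha_0,\dots,\alpha_l$ be smooth paths such that $\alpha_0,\dots,\alpha_{l-1}$ are disjoint embedded arcs, with no point of period at most $n$ in their interiors. For $i<l$, suppose that $\dist(g_0\alpha_i,\alpha_{i+1})<\epsilon$ and that $g\alpha_i=\alpha_{i+1}$ near the ends. After a $C^1$--small perturbation of the paths away from their ends, the following holds.

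Let $G_i$, for $i<l$, be smooth maps defined near $\alpha_i$, equal to $g$ near its endpoints, with $G_i\alpha_i=\alpha_{i+1}$. Then $g$ can be altered in an arbitrarily small neighbourhood of these arcs to a smooth map $g'$ that equals $G_i$ near $\alpha_i$ and satisfies $\dist(g',g_0)<\epsilon$. The maps $g$ and $g'$ have the same points of period at most $n$, and agree near them.
\end{Lemma}

\begin{proof}
Restrict the paths to a closed subinterval of $(0,1)$ outside which $g\alpha_i=\alpha_{i+1}$. Together with the geodesic homotopies $h$ from $g\alpha_i$ to $\alpha_{i+1}$, they form a transition system without circuits, stationary over the vertices. Apply Lemma~\ref{generic} with $k=n$, and extend $h$ by the stationary homotopy over the rest of the arcs.

Let $z=z(x)$ be the projection of a thin tube onto $\alpha_i$. Let $\lambda=\lambda(x)$ be a cutoff function supported in the tube and equal to $1$ near $\alpha_i$. In the tube put
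\[
g'(x)=\rho\bigl(h(z,\lambda)+(1-\lambda)(gx-h(z,0))+\lambda(G_ix-h(z,1))\bigr).
\]
As the tubes shrink, the graph of $g'$ lies in arbitrarily small neighbourhoods of the compact relation $Z$, while $g'=g$ on a fixed neighbourhood of the points of period at most $n$. By compactness, the orbits of $g'$ of period at most $n$ are close to cycles of $Z$. They therefore lie in that fixed neighbourhood. The bound on $\dist(g',g_0)$ follows from the convexity of $\epsilon$--balls.
\end{proof}

\begin{Lemma}\label{signs}
Let $x_0,\dots,x_{n-1}$ be an orbit of least period $n$ of a smooth map $g$, nondegenerate for $g^n$, along which $Dg$ is invertible. By altering $g$ in an arbitrarily small neighbourhood of the orbit, one can make $Dg$ invertible at $x_0,\dots,x_{n-2}$ with any prescribed signs of the determinants. The orbit remains nondegenerate with the same index, and no point of period at most $n$ is created.
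\end{Lemma}

\begin{proof}
After a $C^1$--small change, $g$ is given by linear maps $A_i$ in charts centred at the $x_i$. Put $P=A_{n-1}\cdots A_0$. Each of the two components of $\{P:\det(1-P)\ne0\}$ contains a singular matrix. So we can deform $A_{n-1}$ until it is singular, keeping $\det(1-P)\neq0$.

For $i\le n-2$, take a unit vector $w$ in the kernel of $A_{n-1}\cdots A_{i+1}$. The deformation $(1-\tau ww^{T})A_i$, $0\le\tau\le2$, reverses the sign of $\det A_i$ and leaves $P$ unchanged. In this way we obtain a smooth path $(A_i^\tau)$, $0\le\tau\le1$, that ends with the prescribed signs and along which $\det(1-P)\ne0$.

Replace $A_iy$ by $A_i^{\tau(|y|)}y$. Here $\tau=1$ near $0$, $\tau=0$ outside a tiny ball, and $\tau$ has very small derivative with respect to $\log|y|$. An orbit of period at most $n$ that meets the altered region stays in the charts and has period $n$. The norms of its points differ by a bounded factor, so the corresponding values of $\tau$ are nearly equal. The product of the corresponding matrices then does not have $1$ as an eigenvalue, so the orbit is the original one.
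\end{proof}

The next result is a version of Jezierski's cancelling procedure \cite{J1,J3} in which the size of the alteration is controlled. Put $c_k=2\cdot5^k$.

\begin{Proposition}\label{cancel}
Let $g\simeq f$ be $\epsilon$--concentrated, and let $k\ge1$. Then within distance $c_k\epsilon$ of $g$ there is a smooth $c_k\epsilon$--concentrated map whose only point of period at most $k$ is $p$.
\end{Proposition}

\begin{proof}
Approximate $g$ within $\epsilon$ by a smooth map that, in a chart at $p$, has the form
\[
y\mapsto y-V(y),\qquad V(y)=e^{-1/|y|^2}\omega(y/|y|).
\]
Here $\omega$ is a smooth selfmap of $S^{d-1}$ whose degree is the Lefschetz number $L(f)$. Since $DV(0)=0$, the $n$th iterate is $y-nV(y)+o(|V(y)|)$, as in Shub and Sullivan \cite{SS1}. Thus $p$ is an isolated fixed point of every iterate, with index $L(f)=L(f^n)$. By Lemma~\ref{stable}, the new map is $2\epsilon$--concentrated.

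Suppose now that $g$ is smooth and $\epsilon$--concentrated, has this germ at $p$, and has no other point of period less than $n$. We remove the other points of period $n$ while moving $g$ by at most $4\epsilon$. By Lemma~\ref{stable} and induction, this proves the proposition.

The fixed points of $g^n$ other than $p$ have least period $n$. A small perturbation away from $p$ therefore gives a $2\epsilon$--concentrated map $g_0$ for which they are nondegenerate, with $Dg_0$ invertible along their orbits. Let
\[
\cO=\{(x_i)\in M^n:\dist(g_0x_i,x_{i+1})<3\epsilon\text{ for all }i\in\Z/n\}.
\]
In each component of $\cO$, the indices of the points of $\Fix(g_0^n)\smallsetminus\{p\}$ sum to zero. For components not containing $p$, this holds because $g_0$ is $2\epsilon$--concentrated. For the remaining component it follows because $p$ has index $L(g_0^n)$.

The cyclic shift permutes the components and preserves indices. So the orbits can be paired off in such a way that each pair has representatives $x,x'$ of opposite index in one component. We cancel the pairs in turn, keeping the current map $g$ at distance less than $3\epsilon$ from $g_0$.

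Choose a path $(\alpha_0,\dots,\alpha_{n-1})$ in $\cO$ from $x$ to $x'$, and orient $M$ along each $\alpha_i$. By Lemma~\ref{signs} we may assume that, for $i\le n-2$, the determinant of $Dg$ has the same sign at both ends of $\alpha_i$. Arrange that $g\alpha_i=\alpha_{i+1}$ near the ends for these $i$. Since $d\ge3$, we may also take the $\alpha_i$ to be disjoint embedded arcs whose interiors avoid the points of period at most $n$.

By the condition on signs, the germs of $g$ at the endpoints extend to local diffeomorphisms $G_i$ along $\alpha_i$ with $G_i\alpha_i=\alpha_{i+1}$, for $i\le n-2$. Apply Lemma~\ref{arcs}. Afterwards $\alpha_0$ has a neighbourhood $T\cong\R^d$ such that $T,gT,\dots,g^{n-1}T$ are disjoint and $g^{n-1}$ embeds $T$.

Apply Lemma~\ref{arcs} again, to $\alpha_{n-1}$ and a path very close to $\alpha_0$ that agrees with $g\alpha_{n-1}$ near its ends. Make the alteration inside $g^{n-1}T$, and redefine $\alpha_0$ as the preimage in $T$ of the perturbed $\alpha_{n-1}$. On a thin ball $T'\subset T$ around $\alpha_0$, the vector field $y-g^n(y)$ is now as small as we wish. Its only zeros are $x$ and $x'$, so it has degree zero on $\partial T'$. Replace it, relative to a neighbourhood of $\partial T'$, by an equally small field without zeros. Realize this replacement by changing $g$ on $g^{n-1}T'$.

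An orbit that meets $g^{n-1}T'$ next visits $T,gT,\dots,g^{n-1}T$. If it had period at most $n$, it would give a zero of the new field. So the two orbits have been removed, and no orbit of period at most $n$ has been created.
\end{proof}

Proposition~\ref{cancel} enlarges the scale. We now shrink it again without bringing back the short periods. Recall that a surjection of compact spaces is \emph{monotone} if its fibres are connected; preimages of connected sets are then connected. The abundance of monotone maps on manifolds of dimension at least $3$ is classical (see Walsh \cite{Walsh}), and we need only an elementary instance. Give $M\times M$ the maximum metric.

\begin{Proposition}\label{shrink}
Let $g$ be $\cS$--concentrated and let $k\ge0$. If $k\ge1$, assume that $g$ is smooth, that $\cS=\cS_\epsilon$, and that $p$ is the only point of period at most $k$. Then there is a compact set $Z\subset M\times M$ with the following properties.
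\begin{itemize}
\item[\rm(a)] Every cycle of $Z$ of length at most $k$ is constant at $p$.
\item[\rm(b)] For every $\delta>0$ there is a $\delta$--concentrated map $g'\simeq g$ whose graph lies within $\delta$ of $Z$. If $k\ge1$, it can be chosen with $\dist(g,g')\le2\epsilon$.
\end{itemize}
\end{Proposition}

\begin{proof}
\emph{Step 1: the set $Z$.} Put $\cS^1=\cS$, and for $m\ge2$ let $\cS^m$ be the set of trivial steps. For each $m\ge1$, partition $M$ and $\cS^m$ into finitely many nonempty sets of small diameter, the \emph{blocks of level $m$}. Do this so that all steps in a block $Q$ lead from a single block $sQ$ of $M$ to a single block $tQ$, both of the same level as $Q$.

Let the vertices of $\Gamma_0$ be the blocks of $M$, and those of $\Gamma_1$ the blocks of steps. In both graphs, put one oriented edge for each ordered pair of blocks, possibly equal, whose closures meet and whose levels differ by at most one. Then $s$ and $t$ extend to maps $\Gamma_1\to\Gamma_0$.

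Let $a$ send each block to one of its points, and each edge to a shortest geodesic. Choose a step $(x_Q,\gamma_Q)$ in each $Q$, define $\gamma_z$ for $z\in\Gamma_1$ by linear interpolation, and put
\[
h(z,\lambda)=\rho\bigl(\gamma_z(\lambda)+(1-\lambda)(gasz-\gamma_z(0))+\lambda(atz-\gamma_z(1))\bigr).
\]
Fix positive numbers $\eta_m\to0$, with $\eta_m\le\epsilon/4$ if $k\ge1$. If the partitions are fine enough, the following holds with room to spare.
\begin{itemize}
\item[$(*)$] For $z$ on an edge issuing from a block $Q$ of level $m$, the step $(asz,h(z,\cdot))$ is within $\eta_m$ of every step in $Q$.
\end{itemize}

Let $D$ be a wedge of directed cycles of lengths $k+1,\dots,2k+1$. It has a closed walk of length $n\geq1$ exactly when $n>k$. Replace $\Gamma_0$ by disjoint copies indexed by the vertices of $D$, and $\Gamma_1$ by copies indexed by the edges of $D$. On the copy indexed by an edge, let $s$ and $t$ map to the copies indexed by its initial and terminal vertices.

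There are now no circuits of length at most $k$. If $k\ge1$, apply Lemma~\ref{generic}, preserving $(*)$. The relation $Z$ then satisfies (a). It is compact, because each level is finite and, by $(*)$, the high levels accumulate only on the graph of $g$.

\emph{Step 2: circuits.} For each $n>k$ fix a closed walk of length $n$ in $D$. Along this walk, an element $c\in C_n(\cS)$ determines a circuit $[c]_1$, made of the level $1$ blocks that contain its steps. Likewise $x\in\Fix(g^n)$ determines a circuit $[x]_m$ at each level $m$.

Moving simultaneously along $n$ edges joins $[x]_m$ to $[x]_{m+1}$ by a path of circuits. If $c'$ is close enough to $c$, then each step of $c$ lies in the closure of the block containing the corresponding step of $c'$. So $[c]_1$ and $[c']_1$ are joined in the same way.

Call $c$ and $c'$ \emph{equivalent} if $[c]_1$ and $[c']_1$ are joined by a path of circuits of level $1$. The equivalence classes are open and closed. Hence every class not containing $p$ meets $\Fix(g^n)$ in a set of index zero.

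\emph{Step 3: an auxiliary complex.} Let $\delta$ be given. Choose $m$ large, and let $\Gamma\subset\Gamma_1$ be the finite subgraph spanned by the levels at most $m$. Since $d\ge3$, we can approximate $as|\Gamma$ by a tame embedding $j$ that misses $p$. Form $X$ by attaching $\Gamma\times[0,1]$ to $M$, identifying $(z,0)$ with $jz$. Define $\alpha,\beta\colon X\to M$ by $\alpha|M=\id$, $\beta|M=g$, and
\[
\alpha(z,\lambda)=jz,\qquad\beta(z,\lambda)=\rho\bigl(h(z,\lambda)+(1-\lambda)(gjz-gasz)\bigr).
\]
Consider the open set
\[
\cO_n=\{(\xi_i)\in X^n:\dist(\beta\xi_i,\alpha\xi_{i+1})<\delta/2\text{ for all }i\in\Z/n\},
\]
which contains $\Fix(g^n)$. If $m$ is large and $j$ is close to $as$, then $(\alpha,\beta)(X)$ lies within $\delta/2$ of $Z$, and the following hold for all $n>k$.
\begin{itemize}
\item Every circuit $(z_i)$ in $\Gamma$ gives a point $((z_i,1))_i$ of $\cO_n$.
\item Every $x\in\Fix(g^n)$ is joined in $\cO_n$ to the point given by $[x]_m=(z_i)$. Indeed, move $g^ix$ along a short geodesic to $jz_i$, and then up $\{z_i\}\times[0,1]$; by $(*)$, the values of $\alpha$ and $\beta$ hardly change.
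\end{itemize}
So equivalent points of $\Fix(g^n)$ lie in the same component of $\cO_n$. Consequently every component not containing $p$ meets $\Fix(g^n)$ in a set of index zero. This is also true for $n\le k$, since then $\Fix(g^n)=\{p\}$.

\emph{Step 4: the map $g'$.} Take a thin neighbourhood $N$ of $j\Gamma$ that misses $p$, made of balls around the vertices and tubes around the edges. It is the mapping cylinder of a surjection $\pi\colon\partial N\to\Gamma$, whose fibres are $(d-2)$--spheres or $(d-1)$--spheres with holes. These fibres are connected, because $d\ge3$.

For $y\in\partial N$, let $l_y\colon[0,2]\to X$ run along the cylinder line from $y$ to $j\pi y$ during $[0,1]$, and then up $\{\pi y\}\times[0,1]$. Define $\phi_\tau\colon M\to X$, for $0\le\tau\le1$, to be the inclusion outside $N$, and on $N$ put
\[
\phi_\tau(l_y(\lambda))=l_y((1+\tau)\lambda),\qquad0\le\lambda\le1.
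\]
Then $\phi_0$ is the inclusion and $\phi_1$ is a monotone surjection. For $N$ thin we have $\dist(\alpha\phi_\tau,\id)<\delta/2$.

Put $g'=\beta\phi_1$. It is homotopic to $\beta\phi_0=g$, and its graph is within $\delta$ of $Z$. If $k\ge1$, then $(*)$ gives $\dist(h(z,\lambda),gasz)\le3\epsilon/2$. Thus $\dist(g,g')\le2\epsilon$ when $j$ is close to $as$ and $N$ is thin.

A periodic orbit $(x_i)$ of $\beta\phi_\tau$ gives a point $(\phi_\tau x_i)$ of $\cO_n$. Let $W\subset M^n$ be the preimage of a component of $\cO_n$ under $\phi_1\times\dots\times\phi_1$. By Step 3 and homotopy invariance, $W\cap\Fix(g'^n)$ has index zero unless $p\in W$. These sets $W$ cover $\Fix(g'^n)$ and consist of $\delta$--pseudo-orbits of $g'$. They are connected, since $\phi_1\times\dots\times\phi_1$ is monotone. So an open and closed set of $\delta$--pseudo-orbits contains every $W$ that it meets, and $g'$ is $\delta$--concentrated.
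\end{proof}

\section{Proof of Theorem~\ref{periodic}}\label{proof1}

We construct $\delta_k$--concentrated maps $g_k\simeq f$ and positive numbers $\theta_k$, for $k\ge0$, such that
\begin{equation}\label{small}
4c_{k+1}\delta_k\le2^{-k-1}\min(\theta_0,\dots,\theta_k).
\end{equation}
Take $\theta_0$ smaller than the convexity radius, and choose $\delta_0$ accordingly. Proposition~\ref{start}, followed by Proposition~\ref{shrink} with $k=0$, provides $g_0$.

Given $g_{k-1}$, apply Proposition~\ref{cancel} and then Proposition~\ref{shrink}, both with the integer $k$. This yields a compact set $Z_k$ whose cycles of length at most $k$ are constant at $p$. By compactness there is $\theta_k>0$ such that all cycles of length at most $k$ of the closed $\theta_k$--neighbourhood of $Z_k$ lie within $1/k$ of $p$.

Only now choose $\delta_k$, subject to \eqref{small}. Proposition~\ref{shrink}(b) gives a $\delta_k$--concentrated map $g_k$ with graph within $\delta_k$ of $Z_k$, and with
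\[
\dist(g_{k-1},g_k)\le3c_k\delta_{k-1}.
\]

By \eqref{small}, the $g_k$ converge uniformly to a map $g$ with $\dist(g,g_k)+\delta_k\le\theta_k$ for all $k$. This map fixes $p$ and is homotopic to $g_0$, hence to $f$. For every $k\ge1$ its graph is within $\theta_k$ of $Z_k$. A point of period $n$ is therefore within $1/k$ of $p$ for all $k\ge n$, and so equals $p$. \qed

\begin{rem}
Theorem~\ref{bass} was used only for the retract $\pi_1Y$ of $\pi_1M$, and Bass' conjecture passes to retracts \cite[Section~4]{BCM}. So, independently of \cite{OAI}, the equivalence in \cite[Theorem~1]{BCM} remains true with periodic points in place of fixed points. The same applies to its version for a single finitely presented group.
\end{rem}

\section{Lyapunov functions and cell structures}\label{lyapunov}

We first give a criterion for reducing the nonwandering set to a point.

\begin{Lemma}\label{collapse}
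Let $r\colon M\to M$ and $\ell\colon M\to\R$ be smooth, with $\ell r\le\ell$. Suppose that $r$ is the identity near a smooth closed ball $B$, and that $\ell(rx)<\ell(x)$ at every critical point $x$ of $\ell$ outside $B$. Then $r$ is homotopic to a smooth map with exactly one nonwandering point.
\end{Lemma}

\begin{proof}
Let $c\simeq\id$ be a smooth selfmap that collapses $B$ to a point $p$ and restricts to a diffeomorphism $M\smallsetminus B\to M\smallsetminus\{p\}$. The equation $\bar rc=cr$ defines a smooth map $\bar r\simeq r$, which is the identity near $p$. Put $\bar\ell=\ell c^{-1}$ on $M\smallsetminus\{p\}$.

Multiply $-\operatorname{grad}\bar\ell$ by a positive function that decays so fast at $p$ that the product extends smoothly by zero. Let $\phi$ be the time-one map of this vector field, and put $g=\bar r\phi$. Then $g$ fixes $p$.

The function $\ell^+=\ell rc^{-1}\phi$ is continuous on $M\smallsetminus\{p\}$, and satisfies $\ell^+<\bar\ell$. The inequality is strict at regular points because of $\phi$, and at critical points because of $r$. Moreover $\bar\ell(gx)=\ell^+(x)$ whenever $gx\ne p$. So every $x\ne p$ has a neighbourhood $U$ with $\sup_U\ell^+<\inf_U\bar\ell$, and no orbit starting in $U$ returns to $U$.
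\end{proof}

To construct $\ell$ we put $uv$ in triangular form with respect to the cells of $Y$. This follows the approach to Morse--Smale diffeomorphisms of Shub and Sullivan \cite{SS2}, Franks and Shub \cite{FS}, and Maller \cite{Mal}, and uses Hopf's cancellation of preimages (see Epstein \cite{Ep}). The additional difficulty is that every homotopy of $uv$ must come from homotopies of $u$ and $v$.

Let $Y$ be a finite complex with skeleta $Y^k$. Identify each open $k$--cell $e$, for $k\ge1$, with the open unit ball of $\R^k$, and write $c_e$ for its centre. Up to homotopy equivalence, we may assume that $y_0$ is the only vertex, and that in each cell the radius $I_e$ along the first coordinate axis ends at $y_0$.

\begin{Lemma}\label{position}
Suppose that $\dim Y\le d-2$, or that $\dim Y=d-1\ge3$ and $u_\sharp$ is an isomorphism. Then $u$ and $v$ can be deformed so that $u$ is constant near $p$, the map $uv$ preserves the skeleta, and each cell $e$ of dimension $k\ge1$ has the following properties.
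\begin{itemize}
\item[\rm(i)] The only point of $Y^k$ that $uv$ sends to $c_e$ is $c_e$.
\item[\rm(ii)] There are smooth coordinates $(\xi,\eta)\in\R^k\times\R^{d-k}$ centred at $q_e=v(c_e)$ in which $u(\xi,\eta)=\xi$, and $v(\xi)=(\xi,0)$ for small $\xi\in e$.
\item[\rm(iii)] The map $v$ embeds $I_e$ as a smooth arc $\alpha_e$, which is radial near $p$ in a fixed chart. This arc meets $v(Y^{k-1})$ and the other arcs only at $p$.
\item[\rm(iv)] The path $uv|I_e$ can be deformed to $I_e$, keeping an initial segment and the endpoint fixed, while the rest stays in $Y^k$ and misses the centres of the $k$--cells.
\end{itemize}
\end{Lemma}

\begin{proof}
Make $u$ constant near $p$, and proceed by induction on $k$. We carry along a pointed homotopy $K$ from $uv$ to $\id_Y$ with $K(Y^{k-1}\times[0,1])\subset Y^{k-1}$. At stage $k$ we do not change $v$ on $Y^{k-1}$, nor $u$ on $v(Y^{k-1})$ or near $p$ and the points $q_e$ already treated.

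\emph{The case $k\le d-2$.} Deform $v$ so that it embeds a small disc about each $c_e$ and satisfies (iii). Subject to this, make it smooth and in general position on the open $k$--cells. Call a point of an open $k$--cell \emph{good} if $v$ is an immersion there and no other point of $Y^k$ has the same image. The good points form an open set containing the centres. Since $2k-d\le k-2$, the other points of $e\smallsetminus I_e$ lie in countably many smooth images of manifolds of dimension at most $k-2$. For $k=1$, all points are good.

As in the cellular approximation theorem, deform $u$, relative to $u^{-1}(Y^{k-1})$, until $uv(Y^k)\subset Y^k$. Perturb it so that the centres of the $k$--cells have only finitely many preimages under $uv|Y^k$. We may take all these preimages to be good and, if $k\ge2$, off the radii $I_e$.

We can arrange that the preimages in $e$ lie in the interior of a closed concentric ball $D_e$ of good points. For $k=1$, take $D_e$ large. For $k\ge2$, take $D_e$ small and join it to the preimages outside it by arcs of good points that miss $I_e$. Then precompose $v$ with an isotopy of $e$ that pushes out fingers of $D_e$ along these arcs.

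Regard $K$ on $e$ as a map on $D^k\times[0,1]$, and consider the $k$--ball
\[
J_e=(D^k\smallsetminus\operatorname{int}D_e)\times\{0\}\ \cup\ \partial D^k\times[0,1]\ \cup\ D^k\times\{1\}.
\]
Then $K(J_e)\subset Y^k$, and $(c_e,1)$ is the only point of $J_e$ sent to the centre of a $k$--cell. Choose a radial homeomorphism $D_e\to J_e$ that is the identity on the boundary and is $\xi\mapsto(\xi,1)$ near $c_e$. The linear homotopy to it from the inclusion of $D_e\times\{0\}$, followed by $K$, deforms $uv|D_e$ relative to $\partial D_e$.

Because $D_e$ consists of good points, this deformation is induced by a homotopy of $u|v(Y^k)$. That homotopy extends over $M$ with support near the sets $v(D_e)$. Now (i) holds. A further homotopy, relative to $v(Y^k)$, makes $u$ independent of the normal coordinate near $q_e$, which gives (ii). The path $uv|I_e$ traverses $I_e$, followed by a path missing the centres and the reverse of that path. This gives (iv).

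The new homotopy from $uv$ to $\id_Y$ has, on $e$, the form $K\Theta$, where $\Theta$ is a selfmap of $D^k\times[0,1]$ that sends the boundary into $J_e$. Since $J_e$ is a deformation retract of $D^k\times[0,1]$, we can compress $K\Theta$ into $Y^k$ relative to the boundary. Homotopy extension completes the inductive step.

\emph{The case $k=d-1\ge3$.} This is the last stage. Let $C$ be the set of centres of the $k$--cells, and make $u$ transverse to $C$. Then $L=u^{-1}(C)$ is a union of circles, disjoint from $v(Y^{k-1})$. Each $u^{-1}(c_e)$ is nonempty, since $uv\simeq\id$ on the pair $(Y,Y^{k-1})$.

As $u_\sharp$ is onto, two circles in $u^{-1}(c_e)$ can be joined by an arc whose image under $u$ is a nullhomotopic loop. Take its interior disjoint from $L$ and from $v(Y^{k-1})$. Since $\pi_1(Y\smallsetminus C)=\pi_1Y$, a homotopy of $u$ supported near the arc replaces the two circles by their band sum. So we may assume that each $u^{-1}(c_e)$ is a single circle. It is nullhomotopic in $M$, as $u_\sharp$ is injective.

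By the relative Hurewicz theorem, $\pi_k(M,M\smallsetminus L)$ is the free $\Z\pi_1M$--module on the meridian discs. Thus $u$ maps it isomorphically onto $\pi_k(Y,Y\smallsetminus C)$. Since $uv$ induces the identity on the latter group, $v|e$ represents a meridian disc of $u^{-1}(c_e)$.

Deform $v$, relative to $Y^{k-1}$, so that near $c_e$ it is such a disc, with $uv=\id$ there, and so that the rest of $e$ misses $L$. This gives (i) and (ii). A small perturbation gives (iii). Finally, $uv|e$ represents the class of $e$ itself, and not a nontrivial translate of it. As $\pi_1(Y\smallsetminus C)=\pi_1Y$, this is (iv).
\end{proof}

\section{Proof of Theorem~\ref{nonwandering} and applications}\label{proof2}

We first show that Lemma~\ref{position} is available in case (b). There $f_\sharp=\id$, and the degree of $f$, taken with coefficients in the orientation system, is $0$ or $1$.

If the degree is $1$, Poincar\'e duality shows that the idempotent $f_*$ is surjective on $H_*(\widetilde M)$, and so is the identity. Then $f$ is a homotopy equivalence, whence $f\simeq\id$. In this case Lemma~\ref{collapse} applies with $r=\id$, a Morse function $\ell$, and a ball containing its critical points.

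If the degree is $0$, then $f^*$ vanishes on $H^d(M)$ for all local coefficients. Hence $Y$ has no cohomology with local coefficients above dimension $d-1\ge3$. By Wall \cite{Wall}, $Y$ is homotopy equivalent to a finite complex of dimension at most $d-1$.

We may therefore assume the conclusions of Lemma~\ref{position}. Below, $k\geq1$ denotes the dimension of the cell $e$.

\emph{Step 1: expanding the cells.} Choose $\nu<1/2$ so small that the boxes $Q_e=\{|\xi|\le\nu,\ |\eta|\le\nu\}$ are disjoint, that $Q_e$ meets no arc other than $\alpha_e$, and that $v^{-1}(Q_e)\cap Y^k$ is the closed $\nu$--ball of $e$. Then choose $\mu<\nu/2$ so small that no point of $Y^k$ outside the closed $\mu$--balls of the $k$--cells is sent into them by $uv$, and that the moving parts of the deformations in (iv) miss these balls. Put $\Delta_e=\{(\xi,0):|\xi|\le\mu\}$.

Define $\kappa\colon Y\to Y$ over successive skeleta, together with a skeleton-preserving homotopy from $\id$ to $\kappa$. On $e$, put $\kappa(\xi)=\xi/\mu$ for $|\xi|\le\mu$. On $\mu\le|\xi|\le1/2$, apply the homotopy already defined on $Y^{k-1}$ to the attaching map. For $|\xi|\ge1/2$, let $\kappa$ be constant along rays. Near $Y^k$, the map $\kappa$ then factors through a retraction onto $Y^k$. So $\bar u=\kappa u$ has the following properties.
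\begin{itemize}
\item[(P1)] Near $Q_e$ we have $\bar u(\xi,\eta)=\xi/\mu$ if $|\xi|\le\mu$, and $\bar u(\xi,\eta)\in Y^{k-1}$ otherwise.
\item[(P2)] Each point of $v(Y^k)$ outside the discs $\Delta_e$ of the $k$--cells has a neighbourhood in $M$ that $\bar u$ maps into $Y^{k-1}$.
\end{itemize}

On $\alpha_e\smallsetminus\Delta_e$, the map $\bar u$ traces a loop in $Y^{k-1}$, which is constant on the part in $Q_e$ and near $p$. By (iv), this loop is nullhomotopic in $Y^{k-1}$. Deform $\bar u$ within $Y^{k-1}$ near a compact part of $\alpha_e\smallsetminus(\Delta_e\cup\{p\})$. By (iii), this preserves (P1) and (P2). In this way we also achieve:
\begin{itemize}
\item[(P3)] $\bar u=y_0$ near $p$, on $\alpha_e\smallsetminus\Delta_e$, and near $\alpha_e\smallsetminus\operatorname{int}Q_e$.
\end{itemize}
Put $r_0=v\bar u\simeq f$. It maps each $\alpha_e$ into itself, moving interior points towards $p$.

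\emph{Step 2: a Lyapunov function.} We claim that there is a smooth function $\ell$ on $M$ such that:
\begin{itemize}
\item[(L1)] $\ell=k+|\eta|^2-|\xi|^2$ near $Q_e$, $\ell=|x|^2$ in the chart near $p$, and $\ell$ has negative derivative along the interior of $\alpha_e$, directed towards $p$;
\item[(L2)] $\ell<k-\mu^2$ on $v(Y^k)$ outside the discs $\Delta_e$ of the $k$--cells;
\item[(L3)] $\ell(x)>\min\{j:\bar ux\in Y^j\}$ for all $x\ne p$ outside the sets $Q_e\cap\{|\xi|\le\mu\}$.
\end{itemize}
Let $\Sigma$ be the union of $p$, the arcs and the boxes. By (iii), (P1) and (P3), a function satisfying (L1) satisfies (L2) and (L3) on a small neighbourhood of $\Sigma$. Near a point of $v(Y^k)\smallsetminus v(Y^{k-1})$ outside $\Sigma$, the constant $k-1/2$ satisfies them, by (P2). Near a point outside $\Sigma\cup v(Y)$, so does the constant $\dim Y+1$. The conditions are convex, so a partition of unity proves the claim.

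Note that $\ell\le j$ on $v(Y^j)$ for all $j\geq0$. Thus $\ell(r_0x)<\ell(x)$ wherever (L3) applies. For $x=(\xi,\eta)\in Q_e$ with $|\xi|\le\mu$, we have $\ell(x)\ge k-\mu^2$. Either $r_0x=(\xi/\mu,0)\in\Delta_e$, or (L2) applies to $r_0x$. We conclude that
\begin{equation}\label{descent}
\ell(r_0x)<\ell(x)\quad\text{unless $x$ is $p$ or one of the $q_e$.}
\end{equation}

\emph{Step 3: slowing down near a tree.} Let $T$ be the tree formed by $p$ and the arcs $\alpha_e$. Choose a smooth vector field that equals $(\xi,-\eta)$ near $q_e$ and $-x$ near $p$, is tangent to the arcs, and strictly decreases $\ell$ at the other points near $T$. Let $\psi_\tau$ be its flow, and fix a small $\tau>0$.

Join $r_0$ to $\psi_\tau$ by linear interpolation in the coordinates on small closed balls about $p$ and the $q_e$, and by compatible linear interpolation along the arcs. This homotopy satisfies \eqref{descent} throughout. It extends to a neighbourhood of $T$, and still satisfies \eqref{descent} on a smaller one. Cutting it off gives a map $r_1\simeq f$ that satisfies \eqref{descent} and equals $\psi_\tau$ near $T$. Since \eqref{descent} is an open condition away from $T$, we may take $r_1$ to be smooth.

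Finally, near $T$ replace $r_1$ by $x\mapsto\psi_{\tau\lambda(x)}(x)$. Here $\lambda$ is smooth with values in $[0,1]$, vanishes near a smooth closed ball $B\supset T$, and equals $1$ outside a small neighbourhood of $T$. The only critical points of $\ell$ in that neighbourhood are $p$ and the $q_e$. So the resulting map satisfies the hypotheses of Lemma~\ref{collapse}, and Theorem~\ref{nonwandering} follows. \qed

\begin{Corollary}
Let $M$ be a closed smooth manifold of dimension at least $4$ with $\widetilde K_0(\Z\pi_1M)=0$. Then every homotopy idempotent on $M$ that induces an isomorphism on $\pi_1M$ is homotopic to a smooth map all of whose orbits converge to a single point. If $M$ is simply connected, this applies to all homotopy idempotents.
\end{Corollary}

\begin{proof}
Wall's finiteness obstruction for $Y$ vanishes \cite{Wall}, so Theorem~\ref{nonwandering}(b) applies.
\end{proof}

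The hypothesis on $\widetilde K_0$ holds, for example, for torsion-free hyperbolic groups and torsion-free CAT(0) groups, by Bartels and L\"uck \cite{BL}.

\section{Proof of Theorem~\ref{examples}}\label{proof3}

The first example rests on a feature of codimension one: a set that carries a homology class also carries its positive and negative parts. The final count of orbits in the universal cover is of the kind used by Manning \cite{Man}.

\begin{proof}[Proof of Theorem~\ref{examples}(a)]
Let $M$ be the connected sum, and let $a,b,c_1,c_2$ be the free generators of $\pi_1M$ given by the summands. Let $S$ be a fibre sphere of the first summand, and put $Y=S^1\vee S^1\vee S^{d-1}$. Define $u\colon M\to Y$ by pinching $M$ to the wedge of its summands. Then project the first summand to the sphere, collapse the second, and project the other two to the circles.

Let $\Pi=\langle b,c_1,c_2\rangle=\pi_1(M\smallsetminus S)$, and let $V$ be the lift of $M\smallsetminus S$ to $\widetilde M$ stabilized by $\Pi$. Choose a boundary sphere $\widetilde S$ of $V$ that $\tilde u$ sends to the sphere at the basepoint of $\widetilde Y$. Let $U$ be the side of $\widetilde S$ that does not contain $V$. The sets $\gamma U$, for $\gamma\in\Pi$, are pairwise disjoint.

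The set $W=\{c_1^ic_2:1\le i\le m\}$ freely generates a semigroup. Let $v\colon Y\to M$ send the circles to $c_1,c_2$, and the sphere to the spherical class
\[
\alpha=[\widetilde S]+\sum_{w\in W}\bigl(w[\widetilde S]-wb[\widetilde S]\bigr)\in H_{d-1}(\widetilde M).
\]
Since $u$ kills $b$, we have $uv\simeq\id$. So $f=vu$ is a homotopy idempotent. Any $g\simeq f$ has a lift $\tilde g$ with $\tilde g_*(\gamma[\widetilde S])=f_\sharp(\gamma)\alpha$, where $f_\sharp$ kills $a,b$ and fixes $c_1,c_2$.

Say that a compact set $K\subset\widetilde M$ \emph{carries} a class in $H_{d-1}(\widetilde M)$ if the class comes from every compact manifold neighbourhood $N$ of $K$. If $K$ carries $z$, then $\tilde gK$ carries $\tilde g_*z$. Since $\widetilde M$ is simply connected, duality gives
\[
H_{d-1}(N)\cong H^1(\widetilde M,\widetilde M\smallsetminus N)\cong H^0(\widetilde M\smallsetminus N)/\Z .
\]
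Thus $\sum_{\gamma\in\Pi}n_\gamma\gamma[\widetilde S]$ comes from $N$ exactly when some locally constant integer function on $\widetilde M\smallsetminus N$ agrees with $\sum n_\gamma1_{\gamma U}$ outside a compact set. The indicator of the set where that function is negative is again locally constant. Hence a set that carries $\sum n_\gamma\gamma[\widetilde S]$ also carries $\sum_{n_\gamma<0}\gamma[\widetilde S]$.

It follows by induction that, for $n\ge1$, the set $\tilde g^n(\widetilde S)$ carries
\[
z_n=\sum_{w\in W^n}wb[\widetilde S],
\]
where $W^n$ is the set of the $m^n$ products of $n$ elements of $W$. Indeed, the terms with negative coefficient sum to $-z_1$ in $\alpha$, and to $-z_{n+1}$ in $\tilde g_*z_n=\sum_{w\in W^n}w\alpha$.

Take an embedded circle in the first summand that meets $S$ once, transversally, and let $L$ be its lift through $\widetilde S$. For $w\in W^n$, the line $wbL$ has intersection number $\pm1$ with $z_n$. So it meets $\tilde g^n(\widetilde S)$. These lines are distinct lifts of an embedded circle, and hence lie at mutual distance at least some fixed $\epsilon>0$. We obtain $m^n$ points of $\widetilde S$ whose images under $\tilde g^n$ are $\epsilon$--separated.

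Since $\tilde g$ is uniformly continuous, there is a positive $\delta<\epsilon$, independent of $n$, with the following property. If two points of $S$ have $g$--orbits that stay $\delta$--close up to time $n$, then so do the $\tilde g$--orbits of their lifts in $\widetilde S$. Our points therefore give $m^n$ orbit segments of $g$ that are pairwise $\delta$--separated. So the entropy of $g$ is at least $\log m$.
\end{proof}

The second example uses torsion over a Novikov ring, in the spirit of Latour's obstruction to nonsingular closed $1$--forms \cite{Lat}. Let $H$ be a finitely presented group with $NK_0(\Z H)\ne0$. By Weibel \cite{Wei}, we may take $H=C_4$. Put $G=H\times\langle x\rangle$, with $x$ of infinite order.

A nonzero element of $NK_0(\Z H)$ is represented, modulo free modules, by an idempotent matrix
\[
E=E_0+E_1x+\dots+E_Nx^N
\]
over $\Z H[x]$. After stabilizing and conjugating, we may assume that $E_0$ is diagonal with entries $0$ and $1$. By the fundamental theorem of algebraic $K$--theory \cite[Chapter~XII]{Bbook}, the image $P$ of $E$ over $\Z G$ is not stably free.

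Let $R=\Z H[y^{\pm1}]$ be a second copy of $\Z G$, and map $\Z G$ to $R((t))$ by $x\mapsto y/t$. We use the standard homomorphism
\[
\partial\colon K_1\bigl(R((t))\bigr)\to\widetilde K_0(R);
\]
see Pajitnov and Ranicki \cite{PR}. It sends an invertible $n\times n$ matrix $B$ to the class of the cokernel of $t^jB$ on $R[[t]]^n$, for large $j$. It vanishes on matrices that are invertible over $R[[t]]$, and on diagonal matrices of powers of $t$.

\begin{Lemma}\label{boundary}
We have $\partial(1-tE)=-[P]\ne0$.
\end{Lemma}

\begin{proof}
The matrix $1-tE$ has inverse $1+t(1-t)^{-1}E$. Put $B=(1-tE)(1-E_0+t^{-1}E_0)$, so that $\partial B=\partial(1-tE)$. Then $B$ is a polynomial in $t^{-1}$ of degree at most $N$, with constant term
\[
1-2E_0-yE_1(1-E_0).
\]
Idempotency gives $E_1(1-E_0)=E_0E_1(1-E_0)$. So the constant term is block triangular and invertible.

Hence $t^NB$ is a polynomial in $t$ with invertible leading coefficient, and its cokernel on $R[t]^n$ is a free $R$--module. This cokernel is killed by $t^j(1-t)$ for large $j$. It is therefore the direct sum of a part on which $t$ is nilpotent and a part on which $t=1$. The first represents $\partial B$. The second is the cokernel of $1-tE$ over $R[t^{\pm1}]$, which is $P$ with $x$ renamed $y$.
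\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}(b)]
Let $X$ be the wedge of a finite $2$--complex $X_0$, with fundamental group $G$, and one $2$--sphere for each column of $E$. Let $f_X$ be the identity on $X_0$ and be given by $E$ on the spheres. It is a pointed homotopy idempotent. Enlarging $E$ by a diagonal entry $1$ if necessary, we may assume that $L(f_X)\ne0$.

As in \cite[Section~5]{BCM}, we transfer $f_X$ to a manifold. Take $X$ simplicial, and let $M$ be the boundary of a smooth regular neighbourhood of $X$ in $\R^{d+1}$. Since $d\ge4$, the projection $r\colon M\to X$ is $2$--connected, and so has a pointed homotopy section $s$. Put $f=sf_Xr$. Up to chain homotopy equivalence, the chain map of its lift $\tilde f$ is the direct sum of the chain map of $\tilde f_X$ and the zero map of a finite free complex.

Let $g\simeq f$, and let $\tilde g$ be the corresponding equivariant lift. Choose a continuous $\theta\colon\widetilde M\to\R$ with $\theta(hx^j\tilde z)=\theta(\tilde z)+j$ for $h\in H$. Then
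\[
\rot(z)=\theta(\tilde g\tilde z)-\theta(\tilde z)
\]
is a continuous function on $M$. An idempotent matrix over $\Z[x^{\pm1}]$ has integer trace. So the Reidemeister trace of $g$ maps to the nonzero constant $L(f_X)$ in $\Z[x^{\pm1}]$. Hence $g$ has a fixed point at which $\rot=0$. It remains to find an invariant probability measure $\mu$ with $\int\rot\,d\mu\ge1$.

Take a triangulation of $M$, and a simplicial approximation to $g$ defined on a subdivision. After choosing lifts of the simplices, we get matrices $A_k$ over $\Z G$ that represent $\tilde g$ on $C_k(\widetilde M)$. Form a directed graph on the simplices as follows. For every term $hx^j\tilde\tau$ that occurs in $A_k\tilde\sigma$, draw an edge from $\sigma$ to $\tau$ of \emph{exponent} $j$. We claim that some closed walk has average exponent at least $1$.

Suppose not. An edge of exponent $j$ contributes to $tA_k$ a monomial of degree $1-j$ in $t$, so every closed walk has positive total degree. Assign to each vertex the least total degree of a walk ending there, and conjugate by the corresponding diagonal matrix of powers of $t$. This makes all the degrees nonnegative. The edges of degree zero contain no closed walk, so the constant term of the conjugated $tA_k$ is nilpotent. Thus each $1-tA_k$ is conjugate to a matrix invertible over $R[[t]]$.

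It follows that $\partial$ kills the torsion of the chain equivalence $1-tA$. But this torsion depends only on the chain homotopy class of $A$, and is unchanged under conjugation by chain equivalences. Computing it on $X$ shows that its image under $\partial$ is $\partial(1-tE)$. This contradicts Lemma~\ref{boundary}, and proves the claim.

Now let the mesh of the triangulation tend to zero. The barycentres along the closed walks just found are periodic pseudo-orbits of $g$, with errors tending to zero. The average of $\rot$ along each of them differs from the average exponent by an amount that also tends to zero. Any weak limit $\mu$ of the uniform measures on these pseudo-orbits is $g$--invariant and satisfies $\int\rot\,d\mu\ge1$.
\end{proof}

\begin{rem}
By Theorem~\ref{periodic}, both examples are homotopic to maps with a single periodic point. Every such map has a nonatomic ergodic measure, and hence uncountably many recurrent points.
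\end{rem}

\end{document}
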